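# A short proof that measures of weak non-compactness coincide in preduals of JBW\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamhalter, Kalenda, Peralta and Pfitzner proved that the measures of weak non-compactness $\omega$, $\operatorname{wk}$ and $\operatorname{wck}$ coincide in the predual of every JBW\*-triple. We give a short proof based on two elementary inequalities. It uses no subsequence splitting lemma, no prior description of the weakly compact sets, no structure theory and no reduction to the $\sigma$-finite case. It also gives explicit formulas for the common value.

## 1. Introduction

Let $X$ be a Banach space with closed unit ball $B_X$, and let $A\subset X$ be nonempty and bounded. Write $\widehat{\mathrm d}(A,K)=\sup_{a\in A}\operatorname{dist}(a,K)$, and set

$$
\begin{aligned}
\omega(A)&=\inf\{\widehat{\mathrm d}(A,K): K\subset X\text{ weakly compact}\},\\
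\operatorname{wk}(A)&=\widehat{\mathrm d}\big(\overline A^{\,w^*},X\big),\\
\operatorname{wck}(A)&=\sup\{\operatorname{dist}(\operatorname{clust}(a_n),X): (a_n)\text{ a sequence in }A\}.
\end{aligned}
$$

The closure and the set $\operatorname{clust}(a_n)$ of cluster points are taken in $(X^{**},w^*)$. In every Banach space,

$$\operatorname{wck}(A)\le \operatorname{wk}(A)\le\omega(A).\tag{1}$$

The first inequality is obvious. For the second, if $A\subset K+rB_X$ with $K$ weakly compact, then $\overline A^{\,w^*}\subset K+rB_{X^{**}}$.

**Theorem** (Hamhalter, Kalenda, Peralta, Pfitzner [7, Theorem 4.1]). *If $M$ is a JBW\*-triple and $A\subset M_*$ is bounded, then $\omega(A)=\operatorname{wk}(A)=\operatorname{wck}(A)$.*

**Previous work.** The equality was proved for $L^1(\mu)$ by Kačena, Kalenda and Spurný [9], and for preduals of atomic von Neumann algebras by Hamhalter and Kalenda [6]. It fails in general, even in L-embedded spaces [10, Example 5.5].

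The only proof of the Theorem known to me, even for general von Neumann algebras, is the one in Sections 5–8 of [7]. It combines the following ingredients:

- the subsequence splitting lemma for preduals of JBW\*-algebras [4];
- the coincidence of the strong\* and Mackey topologies on bounded sets;
- a comparison theory for strong\* seminorms, and a reduction to $\sigma$-finite algebras;
- the representation of a JBW\*-triple as a 1-complemented subtriple of a JBW\*-algebra;
- Rosenthal's $\ell^1$-theorem and James' distortion argument.

**What is new.** The proof below uses none of these. Lemma 1 shows that a functional far from a certain explicit weakly compact set is large on a small tripotent. Lemma 2 shows that a functional almost normed by a small tripotent is almost $\ell^1$-orthogonal to a given functional. An induction then produces an $\ell^1$-sequence whose lower constant is almost $\omega(A)$, and this proves the Theorem. Section 5 records the formulas that come out of the proof.

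## 2. Standard facts

A *JB\*-triple* is a complex Banach space with a continuous product $\{x,y,z\}$, symmetric and linear in $x,z$ and conjugate-linear in $y$, satisfying the Jordan identity and $\|\{x,x,x\}\|=\|x\|^3$. Writing $L(x,y)z=\{x,y,z\}$, one also requires that $L(x,x)$ has nonnegative spectrum and is hermitian, that is, $e^{itL(x,x)}$ is an isometry for all real $t$. A *JBW\*-triple* is a JB\*-triple that is a dual space. A *tripotent* is an element $e$ with $\{e,e,e\}=e$. We allow $e=0$, and always $\|e\|\le1$.

From now on $M$ is a JBW\*-triple and $X=M_*$. We use four basic facts.

**(F1)** The triple product is separately weak\* continuous [2].

**(F2)** If $\psi\in X$, $u\in B_M$ and $\psi(u)=\|\psi\|$, then $\psi\{x,x,u\}\ge0$ for all $x\in M$ [1, Proposition 1.2]. This just says that $L(x,x)$ has nonnegative numerical range.

**(F3)** *Peirce decomposition.* For a tripotent $e$ we have $M=M_0(e)\oplus M_1(e)\oplus M_2(e)$, where $L(e,e)$ acts on $M_j(e)$ as multiplication by $j/2$. The corresponding projections $P_j(e)$ are contractive. If $v\in M_0(e)$ and $\lambda\in\mathbb C$, then
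$$L(e,v)=0\qquad\text{and}\qquad\|\lambda e+v\|=\max(\|\lambda e\|,\|v\|).$$
See [3, Theorem 1.2.44] and [5, Corollary 1.2, Lemma 1.3].

**(F4)** *Polar decomposition.* Each $w\in X$ has a support tripotent $e$, which is $0$ if $w=0$. It satisfies $w(e)=\|w\|$, and every $x\in B_M$ with $w(x)=\|w\|$ lies in $e+M_0(e)$ [5, Proposition 2, Lemma 1.6].

In a von Neumann algebra, $\{x,y,z\}=\frac12(xy^*z+zy^*x)$, the tripotents are the partial isometries, and $P_0(e)x=(1-ee^*)x(1-e^*e)$.

For each $\psi\in X$ fix $u_\psi\in B_M$ with $\psi(u_\psi)=\|\psi\|$, and let
$$b_\psi(x,y)=\psi\{x,y,u_\psi\}$$
be the Barton–Friedman form. Call a sesquilinear form $b$ *admissible* if it is a finite linear combination of forms $b_\psi$ with positive coefficients. By (F1) and (F2), such a form is separately weak\* continuous and positive semidefinite, hence hermitian. In particular, $y\mapsto b(\cdot,y)$ is a weak\*-to-weak continuous map from $M$ to $X$. Therefore
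$$K_b=\{b(\cdot,y):y\in B_M\}$$
is a weakly compact subset of $X$. For $b=b_\psi$ these sets appear in [7, Lemma 7.10].

## 3. Three lemmas

**Lemma 1.** *For every admissible form $b$ and every $z\in X$ there is a tripotent $e$ such that $z(e)$ is real and*
$$\operatorname{dist}(z,K_b)+b(e,e)\le z(e).$$

*Proof.* The function $x\mapsto b(x,x)=\sup_{y\in M}\big(2\operatorname{Re}b(x,y)-b(y,y)\big)$ is weak\* lower semicontinuous. Hence
$$g(x)=2\operatorname{Re}z(x)-b(x,x)$$
attains its maximum over $B_M$ at some point $x$. Put $w=z-b(\cdot,x)$, so that $\operatorname{dist}(z,K_b)\le\|w\|$. For $y\in B_M$ and $0<t\le1$,
$$0\ge g(x+t(y-x))-g(x)=2t\operatorname{Re}w(y-x)-t^2\,b(y-x,y-x).$$
Dividing by $t$ and letting $t\to0$ gives $\operatorname{Re}w(y)\le\operatorname{Re}w(x)$. Thus $w(x)=\|w\|$.

Let $e$ be the support tripotent of $w$. By (F4), $x-e\in M_0(e)$. By (F3), $L(e,x-e)=0$, so $b(e,x)=b(e,e)$. Therefore
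$$z(e)=w(e)+b(e,x)=\|w\|+b(e,e).\qquad\blacksquare$$

For $X=L^1[0,1]$ and $b(x,y)=N\int x\bar y$, this is truncation at height $N$, and the lemma becomes
$$\int(|z|-N)_++N\,\big|\{|z|>N\}\big|=\int_{\{|z|>N\}}|z|.$$

**Lemma 2.** *For all $\psi,z\in X$ and every tripotent $e$,*
$$\|\psi+z\|\ge\|\psi\|+2|z(e)|-\|z\|-8\,b_\psi(e,e).$$

*Proof.* Write $L=L(e,e)$, $u=u_\psi$ and $v=P_0(e)u$. By (F3), $\|\lambda e+v\|\le1$ whenever $|\lambda|=1$. Hence
$$|f(e)|+|f(v)|\le\|f\|\qquad(f\in X).$$
Applying this first to $\psi+z$, and then to $\psi$ and to $z$, we get
$$
\begin{aligned}
\|\psi+z\|&\ge|\psi(v)|-|z(v)|+|z(e)|-|\psi(e)|\\
&\ge\big(2|\psi(v)|-\|\psi\|\big)+\big(2|z(e)|-\|z\|\big).
\end{aligned}\tag{2}
$$

Since $L$ is hermitian, $T=\frac12\big(\exp(2\pi iL/3)+\exp(-2\pi iL/3)\big)$ is a contraction. On $M_0(e),M_1(e),M_2(e)$, the operator $L$ acts as $0,\frac12,1$, and $T$ acts as $1,\frac12,-\frac12$. So $P_0(e)=3I-2T-4L$, and
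$$|\psi(v)|\ge3\|\psi\|-2\operatorname{Re}\psi(Tu)-4\psi(Lu)\ge\|\psi\|-4\,b_\psi(e,e).$$
Insert this in (2). $\blacksquare$

The last lemma holds in every Banach space. It is due to Kalenda, Pfitzner and Spurný [11, Lemma 5]. We include a proof.

**Lemma 3.** *Let $\rho>0$, and let $(z_n)$ be a bounded sequence in $X$ such that $\|\sum t_nz_n\|\ge\rho\sum|t_n|$ for all finitely supported scalar sequences $(t_n)$. Then every weak\* cluster point $\zeta\in X^{**}$ of $(z_n)$ satisfies $\operatorname{dist}(\zeta,X)\ge\rho$.*

*Proof.* By Hahn–Banach there are $x_m\in B_{X^*}$ with $z_n(x_m)=-\rho$ for $n<m$ and $z_n(x_m)=\rho$ for $n\ge m$. Let $x$ be a weak\* cluster point of $(x_m)$. Then $z_n(x)=-\rho$ for all $n$. Thus $\zeta(x)=-\rho$, while $\zeta(x_m)=\rho$ for all $m$. For $\varphi\in X$ we obtain
$$2\|\zeta-\varphi\|\ge|(\zeta-\varphi)(x_m-x)|\ge2\rho-|\varphi(x_m-x)|,$$
and $\inf_m|\varphi(x_m-x)|=0$. $\blacksquare$

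## 4. Proof of the Theorem

Put $c=\omega(A)$. By (1), it suffices to prove $\operatorname{wck}(A)\ge c$, and we may assume $c>0$. Fix $0<\varepsilon<c/4$.

**Step 1: remove a weakly compact part.** Choose a weakly compact set $K$ with $\widehat{\mathrm d}(A,K)<c+\varepsilon$, and let
$$Z=(A-K)\cap(c+\varepsilon)B_X.$$
Then $A\subset K+Z$. For every admissible $b$ the set $K+K_b$ is weakly compact, so
$$\widehat{\mathrm d}(Z,K_b)\ge\widehat{\mathrm d}(A,K+K_b)\ge c.$$
Pick $z\in Z$ with $\operatorname{dist}(z,K_b)>c-\varepsilon$ and apply Lemma 1. Since $z(e)\le\|z\|\le c+\varepsilon$, we have shown that for every admissible $b$ there are $z\in Z$ and a tripotent $e$ with
$$z(e)\ge c-\varepsilon\qquad\text{and}\qquad b(e,e)\le2\varepsilon.\tag{3}$$

**Step 2: build an $\ell^1$-sequence in $Z$.** We use finite nets, as in Mazur's construction of basic sequences. Let $n\ge1$, and suppose that $z_1,\dots,z_{n-1}\in Z$ have been chosen. Put $\delta=2^{-n}\varepsilon/10$. Let $F$ be a finite $\delta$-net in the norm compact set
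$$C_n=\Big\{\sum_{i<n}t_iz_i:|t_i|\le1\Big\},\qquad C_1=\{0\}.$$
Apply (3) to $b=(2\varepsilon/\delta)\sum_{\psi\in F}b_\psi$. We obtain $z_n\in Z$ and a tripotent $e$ such that
$$2z_n(e)-\|z_n\|\ge c-3\varepsilon\qquad\text{and}\qquad b_\psi(e,e)\le\delta\quad(\psi\in F).$$
By Lemma 2, $\|\psi+tz_n\|\ge\|\psi\|+(c-3\varepsilon)|t|-8\delta$ for all $\psi\in F$ and $t\in\mathbb C$. Passing from $F$ to $C_n$ costs at most $2\delta$, so
$$\|\psi+tz_n\|\ge\|\psi\|+(c-3\varepsilon)|t|-2^{-n}\varepsilon\qquad(\psi\in C_n,\ t\in\mathbb C).\tag{4}$$
This completes the inductive choice.

If $\sum_{i\le n}|t_i|=1$, then applying (4) to the successive partial sums gives
$$\Big\|\sum_{i\le n}t_iz_i\Big\|\ge(c-3\varepsilon)-\sum_{i\le n}2^{-i}\varepsilon\ge c-4\varepsilon.$$
So $(z_n)$ satisfies the hypothesis of Lemma 3 with $\rho=c-4\varepsilon$.

**Step 3: return to $A$.** Write $z_n=a_n-k_n$ with $a_n\in A$ and $k_n\in K$. Let $\alpha\in X^{**}$ be any weak\* cluster point of $(a_n)$. Along some subnet, $a_n\to\alpha$ weak\* and $k_n\to k\in K$ weakly. Then $\alpha-k$ is a weak\* cluster point of $(z_n)$, and Lemma 3 gives
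$$\operatorname{dist}(\alpha,X)=\operatorname{dist}(\alpha-k,X)\ge c-4\varepsilon.$$
Thus $\operatorname{wck}(A)\ge c-4\varepsilon$. Letting $\varepsilon\to0$ finishes the proof. $\blacksquare$

## 5. Formulas for the common value

The authors of [7] note in their Section 12 that their method gives no explicit formula for $\omega$. The proof above gives three.

**Corollary.** *For every nonempty bounded $A\subset M_*$, the number $\omega(A)$ equals each of the following quantities, where $b$ ranges over the admissible forms:*
$$
\begin{aligned}
\theta_1&=\inf_b\ \widehat{\mathrm d}(A,K_b),\\
\theta_2&=\inf_b\ \sup\{|\varphi(e)|:\varphi\in A,\ e\text{ a tripotent},\ b(e,e)\le1\},\\
\theta_3&=\inf_b\ \sup\{|\varphi(x)|:\varphi\in A,\ x\in B_M,\ b(x,x)\le1\}.
\end{aligned}
$$

*Proof.* Let $\mathcal K$ be the family of finite sums $K_{b_1}+\dots+K_{b_m}$, and put $\theta_4=\inf_{K\in\mathcal K}\widehat{\mathrm d}(A,K)$. We show that
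$$\omega(A)\le\theta_1\le\theta_2\le\theta_3\le\theta_4\le\operatorname{wck}(A),$$
which suffices by (1). The first and third inequalities are trivial.

For the second, take $R>0$ with $A\subset RB_X$. Given $\varphi\in A$ and $b$, Lemma 1 applied to $Rb$ yields a tripotent $e$ with $b(e,e)\le1$ and $\operatorname{dist}(\varphi,K_{Rb})\le\varphi(e)$.

For the fourth, let $K=K_{b_1}+\dots+K_{b_m}$ and $b=N(b_1+\dots+b_m)$. If $x\in B_M$ and $b(x,x)\le1$, the Cauchy–Schwarz inequality gives $\sup_{k\in K}|k(x)|\le CN^{-1/2}$, where $C=\sum_j\sup_{y\in B_M}b_j(y,y)^{1/2}$. So $\theta_3\le\widehat{\mathrm d}(A,K)+CN^{-1/2}$. Let $N\to\infty$.

Finally, $\mathcal K$ consists of weakly compact sets and is stable under $K\mapsto K+K_b$. Hence Section 4 applies word for word with $c=\theta_4$ and $K\in\mathcal K$. This gives the last inequality. $\blacksquare$

The case $\omega(A)=0$ recovers the Akemann-type criterion for weak compactness in $M_*$ (compare [12]), in the version with finitely many control functionals for each $\varepsilon$. Here that criterion is a consequence of the proof and not an ingredient.

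**Remark.** One further known result, not used above, reduces $\theta_3$ to a single functional. Write $\|x\|_\psi^2=b_\psi(x,x)$. By [8, Theorem 2.4], for any $\psi_1,\psi_2\in M_*$ there is a norm-one $\psi\in M_*$ with
$$\|x\|_{\psi_1}^2+\|x\|_{\psi_2}^2\le2(\|\psi_1\|+\|\psi_2\|)\,\|x\|_\psi^2\qquad(x\in M).$$
By induction, each admissible form is dominated on the diagonal by a multiple of a single $b_\psi$. Therefore
$$\omega(A)=\inf_{\|\psi\|=1}\ \inf_{\delta>0}\ \sup\{|\varphi(x)|:\varphi\in A,\ x\in B_M,\ \|x\|_\psi<\delta\}.$$
This answers [7, Question 12.2(b)], provided the infimum over $\delta$ there is placed outside the supremum over $A$. In the opposite order the quantity vanishes even on the unit ball of $\ell^1$.

## References

1. T. Barton, Y. Friedman, *Grothendieck's inequality for JB\*-triples and applications*, J. London Math. Soc. 36 (1987), 513–523.
2. T. Barton, R. M. Timoney, *Weak\*-continuity of Jordan triple products and its applications*, Math. Scand. 59 (1986), 177–191.
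3. C.-H. Chu, *Jordan Structures in Geometry and Analysis*, Cambridge University Press, 2012.
4. F. J. Fernández-Polo, A. M. Peralta, M. I. Ramírez, *A Kadec–Pełczyński dichotomy-type theorem for preduals of JBW\*-algebras*, Israel J. Math. 208 (2015); arXiv:1211.4990.
5. Y. Friedman, B. Russo, *Structure of the predual of a JBW\*-triple*, J. Reine Angew. Math. 356 (1985), 67–89.
6. J. Hamhalter, O. F. K. Kalenda, *Measures of weak non-compactness in spaces of nuclear operators*, Math. Z. 292 (2019); arXiv:1711.08906.
7. J. Hamhalter, O. F. K. Kalenda, A. M. Peralta, H. Pfitzner, *Measures of weak non-compactness in preduals of von Neumann algebras and JBW\*-triples*, J. Funct. Anal. 278 (2020), 108300; arXiv:1901.08056.
8. J. Hamhalter, O. F. K. Kalenda, A. M. Peralta, H. Pfitzner, *Grothendieck's inequalities for JB\*-triples: proof of the Barton–Friedman conjecture*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1903.08931.
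9. M. Kačena, O. F. K. Kalenda, J. Spurný, *Quantitative Dunford–Pettis property*, Adv. Math. 234 (2013); arXiv:1110.1243.
10. O. F. K. Kalenda, *Quantitative Schur property and measures of weak non-compactness*, arXiv:2505.12893.
11. O. F. K. Kalenda, H. Pfitzner, J. Spurný, *On quantification of weak sequential completeness*, J. Funct. Anal. 260 (2011); arXiv:1011.6553.
12. A. M. Peralta, *Some remarks on weak compactness in the dual space of a JB\*-triple*, Tohoku Math. J. 58 (2006), 149–159.

Statement numbers in [7], [8] and [10] refer to the arXiv versions.
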